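\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}{Remark}

\title{The optimal bandwidth for computing on almost every linear code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits must be downloaded to compute a linear function of data that is stored under a linear code, one symbol per node. Shutty and Wootters showed that $O(n)$ bits suffice for full-length Reed-Solomon codes in constant characteristic, where decoding the data would cost $\Theta(n\log n)$ bits. They asked what happens for general linear codes.

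We answer this question for almost every code, with the exact constant. Consider a field of constant characteristic and size $Q$, where $Q\to\infty$ and $Q=O(n)$. For a random linear code of length $n$ and dimension $k=Rn$, at any constant rate $R\in(0,1)$, the optimal bandwidth is
\[ (1+o(1))\,\frac{k\log Q}{1+\sqrt{1-R}}. \]
One-round linear schemes achieve this for every linear function. The lower bound holds for arbitrary protocols, which may be nonlinear, interactive and randomized, and may err. It follows from a sharp bound on the number of codewords in a product set. We also determine the bandwidth for several functions at once, for node repair, and in the presence of stragglers, as well as how much local leakage reveals about a secret shared with a random linear code.
\end{abstract}

\section{Introduction}

Consider a storage system that encodes data $x\in\F^k$ as a codeword $c=Gx\in\F^n$ and gives the symbol $c_i$ to node $i$. Here $\F$ is a field of size $Q$. A user who wants a linear function of $x$ can always read $k$ nodes and decode. This costs $k\log Q$ bits, although the answer has only $\log Q$ bits.

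Shutty and Wootters~\cite{SW21}, building on the repair schemes of Guruswami and Wootters~\cite{GW17}, showed that one can do far better for a Reed-Solomon code with $Q=n$, constant rate and constant characteristic. For such a code, a constant number of bits per node suffices for every linear function. Their second open question asks whether there are low-bandwidth schemes for general linear codes.

It is easy to find degenerate codes on which \emph{linear} schemes save nothing, for instance MDS codes defined over the prime field. This says little about typical codes, and nothing about the arbitrary local computations that the model allows. We therefore ask: \emph{what is the best bandwidth that any protocol can achieve on a typical linear code?}

We find the answer exactly, for field sizes that include those of~\cite{SW21}. Almost every code admits a scheme that beats decoding by a factor of $1+\sqrt{1-R}$, and no protocol does better.

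\subsection{Protocols and Random Codes}

\begin{definition}[Protocols]
In a \emph{protocol with bandwidth $b$}, the nodes write a total of at most $b$ bits on a public board. The board determines who writes next. Each bit is an arbitrary function of the board, the writer's symbol and a random string that is independent of the data. The output is a function of the board and the random string.
\end{definition}

The evaluation schemes of~\cite{SW21} are the deterministic protocols in which each node sends one message that depends only on its own symbol. Such a scheme is \emph{linear} if the messages are linear over the prime field.

Throughout, we fix a prime $p$, a rate $R\in(0,1)$ and a constant $K\ge1$, and we assume that
\[ Q=p^t\to\infty,\qquad Q\le Kn,\qquad k=(R+o(1))n. \]
The generator matrix $G\in\F^{n\times k}$ is uniformly random. \emph{With high probability} means with probability $1-Q^{-\Omega(n)}$ over $G$. Implied constants may depend on all fixed parameters. Protocols are chosen after $G$, and may depend on it arbitrarily.

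\subsection{Our Results}

For $0<\beta<R$, define
\[ \lambda(\beta)=\frac{\beta(1-\beta)}{R-\beta}. \]
This function increases from $0$ to $\infty$. For $\sigma>0$, let $\beta_\sigma$ be the solution of $\lambda(\beta)=\sigma$. Thus
\[ \beta_\sigma=\frac{1+\sigma-\sqrt{(1+\sigma)^2-4\sigma R}}{2},\qquad\text{and in particular}\qquad \beta_1=1-\sqrt{1-R}=\frac{R}{1+\sqrt{1-R}}. \]
Our main theorem treats $s$ linear functions at once, given as the rows of a matrix $P\in\F^{s\times k}$.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix an integer $s\ge1$, and fix $\eps>0$ and $0<\beta<\beta_s$.
\begin{enumerate}
\item With high probability, for every $P\in\F^{s\times k}$ there is a linear scheme with bandwidth at most $(\beta_s+\eps)n\log Q$ that outputs $Px$ for every $x$.
\item Let $P\in\F^{s\times k}$ be any fixed matrix of rank $s$. With high probability, every protocol with bandwidth at most $\beta n\log Q$ outputs $Px$, for uniformly random $x$, with probability at most $Q^{\lambda(\beta)-s+\eps}$.
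\item With high probability, for every $P$ some protocol with bandwidth at most $\beta n\log Q$ outputs $Px$ with probability at least $Q^{\lambda(\beta)-s-\eps}$.
\end{enumerate}
\end{theorem}

A few comments on Theorem~\ref{thm:main}:
\begin{itemize}
\item For $s=1$ the threshold is $(1-\sqrt{1-R})\,n\log Q$ bits. At rate $3/4$, for example, each node must send half of a symbol on average. When $Q=n$, almost every code needs $\Theta(n\log n)$ bits, while Reed-Solomon codes need $O(n)$.
\item Nonlinearity, interaction, randomness and constant error probability do not change the threshold.
\item Items 2 and 3 describe what happens below the threshold. Measured by the probability of guessing the answer, downloading a $\beta$ fraction of the stored bits yields $\lambda(\beta)+o(1)$ symbols of it.
\end{itemize}

The lower bound comes from a theorem about \emph{boxes}, that is, sets $\cA=A_1\times\cdots\times A_n$ with $A_i\subseteq\F$. We write $\delta(\cA)=|\cA|/Q^n$.

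\begin{theorem}[Box Theorem]\label{thm:box}
Fix $0<\beta<R$ and $\eps>0$. With high probability, every box $\cA$ satisfies
\[ \Pr_{x\in\F^k}[Gx\in\cA]\ \le\ Q^{\lambda(\beta)+\eps}\cdot\max\{\delta(\cA),\,Q^{-\beta n}\}. \]
\end{theorem}

So a box of density at least $Q^{-\beta n}$, which is exponentially small, holds more than its share of codewords by at most a fixed power of $Q$. The exponent $\lambda(\beta)$ cannot be lowered, since the proof of item 2 would then contradict item 3.

\begin{remark}[Scope]
The schemes in item 1 are not explicit, and the lower bound does not apply to any particular named code. The assumption $Q=O(n)$ is used in the union bounds over sets in Section~\ref{sec:box}. We do not know whether it can be relaxed to $Q=n^{O(1)}$.
\end{remark}

\subsection{Applications}

\paragraph{Distributed storage.} Repairing a node is the problem of computing one particular linear function from the other nodes. The cut-set bound~\cite{DGWWR10} for this problem is about $(\log Q)/(1-R)$ bits. A typical code exceeds it by a factor of order $n$.

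\begin{corollary}\label{cor:repair}
Fix $\eps>0$ and $0\le\gamma<1-R$. With high probability, the following hold.
\begin{enumerate}
\item The optimal repair bandwidth of every node is within $\eps n\log Q$ of $(1-\sqrt{1-R})\,n\log Q$.
\item For every known set of $\lfloor\gamma n\rfloor$ failed nodes, the optimal bandwidth for the class of all linear functions is within $\eps n\log Q$ of
$\big(1-\gamma-\sqrt{(1-\gamma)(1-\gamma-R)}\big)\,n\log Q$.
\end{enumerate}
\end{corollary}

\paragraph{Coded computation.} Remark 2 of~\cite{SW21} describes a stronger requirement, natural in coded computation: the nodes must answer without knowing which of them will fail. For a typical code, this removes the savings entirely, even if only $o(n)$ nodes fail.

\begin{corollary}\label{cor:oblivious}
For every $\eps>0$ there is a constant $C$ with the following property. Fix a nonzero $P\in\F^{1\times k}$. With high probability, every deterministic one-round scheme whose messages still determine $Px$ after any $\lceil C\sqrt{n\log Q}\,\rceil$ of them are erased has bandwidth at least $(R-\eps)n\log Q$.
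\end{corollary}

\paragraph{Secret sharing.} Regard $Px$ as a secret and $Gx$ as its shares, as in Massey's scheme~\cite{Mas93}. A protocol is then an adversary who adaptively leaks bits from individual shares. By Theorem~\ref{thm:main}, the best adversary who leaks a fraction $\beta<\beta_s$ of the share bits guesses the secret with probability $Q^{\lambda(\beta)-s+o(1)}$. This holds at every constant rate.

\subsection{Related Work}

\paragraph{Repair and evaluation.} The repair problem for scalar codes was posed in~\cite{SPDC14}, and linear repair schemes were characterized in~\cite{GW17}. The lower bounds in~\cite{GW17,SW21} are for linear schemes. They apply to Reed-Solomon codes as well, so they are $O(n)$ bits in our regime. When the symbols are very long compared to $n$, suitable codes approach or meet the cut-set bound~\cite{CJMRS13,TYB19}. Sparse linear functions of Reed-Solomon codes are studied in~\cite{KKKLW}, and quadratic monomials in~\cite{BW25}.

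\paragraph{Local leakage.} Fourier analysis of boxes over the dual code is the standard tool for local leakage resilience~\cite{BDIR18}. For Shamir's scheme over prime fields, recent work handles one-bit leakage at rates slightly below $1/2$~\cite{Ngu26,SuW26,ZWK26}, and logarithmic leakage at rates above $1/2$~\cite{Ngu26}. The latter work also splits the analysis by leakage family at lower rates, and~\cite{ZWK26} uses list recovery of the dual code, as we do in Lemma~\ref{lem:few}.

The closest works to ours are~\cite{MPSW21} and~\cite{DLMNRR26}, which prove leakage resilience for schemes built from random linear codes, including results at rates below $1/2$. The second does so through discrepancy bounds, which play a role similar to that of our Lemma~\ref{lem:small}. Leakage resilience means that the leakage is nearly independent of the secret. That is false in our setting, because one bit per node already reveals the trace of the secret when $p=2$. Our task is to determine how much is revealed.

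\paragraph{Random linear codes.} Section~\ref{sec:linear} follows the approach of~\cite{MRRSW20} to thresholds of local properties, in which one must control every linear image of a row distribution. The parameter count behind $\beta_\sigma$ resembles the feasibility count for interference alignment~\cite{BCT14}. We also use standard arguments on maximal slopes~\cite{HN75}, covering codes~\cite{Coh83} and large Fourier coefficients~\cite{IMR14}, which we point out where they occur.

\subsection{Organization}
Section~\ref{sec:overview} contains notation and an outline. Section~\ref{sec:linear} finds the threshold for linear schemes. Section~\ref{sec:box} proves Theorem~\ref{thm:box}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:conc} lists open questions.

\section{Notation and Technical Overview}\label{sec:overview}

\subsection{Notation}
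Logarithms are base $2$. Let $\B=\F_p$, and let $\tr:\F\to\B$ be the trace. The rows of $G$ are $g_1,\ldots,g_n$, and the dual code is $D=\{u\in\F^n: G^Tu=0\}$. We will often use that $d$ fixed vectors that are independent over $\F$ all lie in $D$ with probability $Q^{-kd}$.

For $a\in\F^v$, the \emph{rank} of $a$ is the dimension over $\B$ of the $\B$-span of its entries. For a subset $X$ of an $\F$-vector space, let $\rho(X)=\dim_\F\spn_\F(X)$.

Let $\chi(y)=e^{2\pi i\tr(y)/p}$. For $f:\F\to\mathbb{R}$, put $\hat f(u)=\E_y f(y)\chi(-uy)$, so that $\sum_u|\hat f(u)|^2=\E f^2$. Fourier inversion gives
\begin{equation}\label{eq:poisson}
\Lambda(f_1,\ldots,f_n):=\E_{x\in\F^k}\prod_{i=1}^n f_i(g_i\cdot x)=\sum_{u\in D}\prod_{i=1}^n\hat f_i(u_i).
\end{equation}

Finally, let
\[ \varphi_\sigma(y)=(1-y)(1-y/\sigma). \]
On $[0,\min\{1,\sigma\}]$ this function is convex and strictly decreasing. The point $\beta_\sigma$ lies in the interior of that interval, and $\varphi_\sigma(\beta_\sigma)=1-R$.

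\subsection{Technical Overview}
The threshold can be guessed by counting. A linear scheme with $v=\sigma t$ outputs in $\B$ is described by $n$ vectors in $\F^v$, each of rank about $\beta t$. There are about $Q^{(1-\varphi_\sigma(\beta))vn}$ such descriptions, and each computes a given function with probability $Q^{-kv}$. These quantities balance at $\beta=\beta_\sigma$. The count is not a proof, since vectors that are independent over $\B$ may be dependent over $\F$. In Section~\ref{sec:linear} we show that such dependencies do not move the threshold in either direction.

An arbitrary protocol partitions $\F^n$ into boxes. We express the number of codewords in a box using~\eqref{eq:poisson}, and discard dual codewords in three stages.
\begin{enumerate}
\item Words that meet many small Fourier coefficients cancel. We show this with a moment of order $\Theta(n)$, which is strong enough for a union bound over all boxes. Keeping the cancellation is what lets us work at every rate.
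\item Only $2^{o(n)}$ dual codewords remain. So a word matters only if almost all of its Fourier coefficients have modulus close to $1$.
\item Frequencies with coefficients this large lie in small $\B$-subspaces. If many words survived, they would span a linear structure of the kind excluded in Section~\ref{sec:linear}.
\end{enumerate}

\section{Linear schemes for random codes}\label{sec:linear}

Both directions use the following standard observation, which underlies the Harder--Narasimhan filtration~\cite{HN75}.

\begin{lemma}\label{lem:slope}
Let $d$ be a real function on the subspaces of a nonzero finite-dimensional $\F$-vector space. Suppose that $d(0)=0$ and that $d(Y+Y')+d(Y\cap Y')\ge d(Y)+d(Y')$ for all $Y,Y'$. Let $\mu=\max_{Y\ne0}d(Y)/\dim Y$. Then there is a unique largest subspace $Y$ with $d(Y)=\mu\dim Y$. It is nonzero, and it is preserved by every linear or semilinear bijection that preserves $d$.
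\end{lemma}
\begin{proof}
If $Y$ and $Y'$ both satisfy the equality, then
\[ d(Y+Y')\ge\mu\big(\dim Y+\dim Y'-\dim(Y\cap Y')\big)=\mu\dim(Y+Y'). \]
So the sum of all such subspaces satisfies it too. The last claim follows from uniqueness.
\end{proof}

\subsection{Schemes exist above the threshold}

\begin{proposition}\label{prop:exist}
Fix $\sigma>0$ and $\beta_\sigma<\beta<\min\{1,\sigma\}$, and let $v=\lceil\sigma t\rceil$. With high probability, every $\B$-linear map $\F^k\to\B^v$ has a linear scheme in which each node sends at most $\beta t$ symbols of $\B$.
\end{proposition}

\begin{proof}
Let $b=\lfloor\beta t\rfloor$. Every $\B$-linear map $\F^k\to\B^v$ has the form $x\mapsto\tr(x^TT)$ for some $T\in\F^{k\times v}$, with the trace applied to each entry. Suppose that $T=G^Ta$, where every row $a_i$ of $a\in\F^{n\times v}$ has rank at most $b$. Then $\tr(x^TT)=\sum_i\tr(c_ia_i)$. As in~\cite{GW17,SW21}, it suffices for node $i$ to send $\tr(c_iw)$ for each $w$ in a basis of the $\B$-span of the entries of $a_i$. So we must show that every $T$ can be written in this way.

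\medskip\noindent\emph{Step 1: the entropy of a random row.}
Let $\xi$ be uniform among the vectors of rank $b$ in $\F^v$. These correspond to the $t\times v$ matrices of rank $b$ over $\B$. Counting those whose top left $b\times b$ block is invertible shows that there are at least $p^{b(t+v-b)}/4$ of them. Since $b(t+v-b)=tv-(t-b)(v-b)$ and $\varphi_\sigma(\beta)<1-R$, there is a constant $\eta>0$ with
\[ H(\xi)\ge(R+4\eta)\,v\log Q. \]
For a subspace $Y\subseteq\F^v$, let $h(Y)$ be the joint entropy of $(\xi\cdot y)_{y\in Y}$. By submodularity of entropy, Lemma~\ref{lem:slope} applies to $-h$. The law of $\xi$ is invariant under $\mathrm{GL}_v(\B)$, so the subspace given by the lemma is invariant under $\mathrm{GL}_v(\B)$. It is therefore invariant under every off-diagonal matrix unit, and so it is all of $\F^v$. Hence for every $Y\in\F^{v\times j}$ with $j$ independent columns,
\begin{equation}\label{eq:entropy}
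H(\xi Y)\ge(R+4\eta)\,j\log Q.
\end{equation}

\medskip\noindent\emph{Step 2: a well-spread distribution.}
Let $L=\lceil\log_{3/2}(4v/\eta)\rceil$ and $n'=n-Lv=(1-o(1))n$. Let $a\in\F^{n'\times v}$ have independent rows distributed as $\xi$, and write $\pi_Y$ for the law of $\xi Y$. Call $a$ \emph{typical} if
\[ \prod_{i\le n'}\pi_Y(a_iY)\le Q^{-(R+3\eta)jn'} \]
for every $j\ge1$ and every $Y\in\F^{v\times j}$ with independent columns.

The variables $-\log\pi_Y(a_iY)$ lie in $[0,v\log Q]$. By~\eqref{eq:entropy} and Hoeffding's inequality, a given $Y$ violates the condition with probability at most $\exp(-2\eta^2n'/v^2)$. There are at most $vQ^{v^2}$ choices of $Y$, and $v,\log Q=O(\log n)$. So $a$ is typical with probability $1-o(1)$.

For every $Y$ and $z$, the probability that $a$ is typical and $aY=z$ is at most $Q^{-(R+3\eta)jn'}$. Taking $j=1$ and $z=0$, and summing over the at most $Q^v$ choices of $Y$, we see that $a$ also has independent columns with probability $1-o(1)$. Let $\nu$ be the law of $a$ conditioned on being typical and having independent columns. Then for all $Y\in\F^{v\times j}$ with independent columns and all $z$,
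\begin{equation}\label{eq:spread}
\nu(aY=z)\le2Q^{-(k+2\eta n)j}.
\end{equation}

\medskip\noindent\emph{Step 3: almost every $T$ is reached.}
Let $G'$ consist of the first $n'$ rows of $G$. For fixed $T$, put $X=\nu(\{a:G'^Ta=T\})$. Then $\E X=Q^{-kv}$.

Suppose the column spaces of $a$ and $a'$ intersect in dimension $j$. Then $G'^Ta=G'^Ta'=T$ has probability at most $Q^{-k(2v-j)}$. Moreover, if $j\ge1$ then $aY=a'Y'$ for some $Y,Y'\in\F^{v\times j}$ with independent columns. By~\eqref{eq:spread}, independent samples $a,a'$ from $\nu$ have this property with probability at most $2Q^{2vj-(k+2\eta n)j}$. Therefore
\[ \frac{\E X^2}{(\E X)^2}\le1+\sum_{j\ge1}2Q^{(2v-2\eta n)j}\le1+Q^{-\eta n}, \]
and $\Pr[X=0]\le Q^{-\eta n}$ by Chebyshev's inequality. By Markov's inequality, with high probability the set $\mathcal{U}$ of matrices $T$ not reached from the first $n'$ nodes has density at most $Q^{-\eta n/2}$.

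\medskip\noindent\emph{Step 4: every $T$ is reached.}
We use a squaring argument from the theory of covering codes~\cite{Coh83}. Take $v$ unused rows of $G$, forming a matrix $G''$. On these rows we may take $a$ to be zero or the identity matrix, whose rows have rank one. This shrinks $\mathcal{U}$ to at most $\mathcal{U}\cap(\mathcal{U}+G''^T)$, where $G''^T$ is uniform in $\F^{k\times v}$.

If $\mathcal{U}$ has density at most $\alpha$, the new set has expected density at most $\alpha^2$. So its density is at most $\alpha^{3/2}$, except with probability $\alpha^{1/2}$. After $L$ rounds, with high probability the density is at most $Q^{-2vn}<Q^{-kv}$, and the set is empty.
\end{proof}

\subsection{No linear structure below the threshold}

\begin{proposition}\label{prop:linear}
Fix $\sigma,\eta>0$, and let $v=\lceil\sigma t\rceil$. With high probability, the following holds for every $\B$-subspace $U\subseteq D$ of dimension $v$. If $b_i=\dim_\B\{u_i:u\in U\}$, then
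\begin{equation}\label{eq:linear}
\frac1n\sum_{i=1}^n\Big(1-\frac{b_i}{t}\Big)\Big(1-\frac{b_i}{v}\Big)\le1-R+\eta.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $U$ violates~\eqref{eq:linear}. Put $w_i=1-b_i/t\ge0$ and $U_i=\{u\in U:u_i=0\}$, so that $\dim_\B U_i=v-b_i$.

\medskip\noindent\emph{Step 1: from $\B$-dimensions to $\F$-dimensions.}
We claim that some nonzero $\B$-subspace $X\subseteq U$ satisfies
\begin{equation}\label{eq:witness}
\sum_iw_i\,\rho(X\cap U_i)>(1-R+\eta)\,n\,\rho(X).
\end{equation}
Apply Lemma~\ref{lem:slope} in the $v$-dimensional $\F$-space $\F\otimes_\B U$, with
\[ d(Y)=\sum_iw_i\dim_\F\big(Y\cap(\F\otimes U_i)\big). \]
Taking $Y$ to be the whole space shows that $\mu>(1-R+\eta)n$. The Frobenius map on the first tensor factor preserves $d$, so it preserves the subspace given by the lemma. By Galois descent, that subspace is $\F\otimes X$ for some nonzero $\B$-subspace $X\subseteq U$.

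Let $N$ be the kernel of the multiplication map $\F\otimes X\to\spn_\F(X)\subseteq\F^n$. This map sends $(\F\otimes X)\cap(\F\otimes U_i)=\F\otimes(X\cap U_i)$ onto $\spn_\F(X\cap U_i)$. Hence
\[ \sum_iw_i\,\rho(X\cap U_i)=d(\F\otimes X)-d(N)\ge\mu\,(\dim_\B X-\dim_\F N)=\mu\,\rho(X), \]
which proves~\eqref{eq:witness}.

\medskip\noindent\emph{Step 2: counting.}
Let $m=\rho(X)$, and let the columns of $M\in\F^{n\times m}$ be a basis of $\spn_\F(X)$. Then $G^TM=0$, and $X=MX_0$ for a $\B$-subspace $X_0\subseteq\F^m$ of dimension at most $v$. Put $j_i=\rho(X\cap U_i)$. View row $i$ of $M$ as a linear form $\pi$ on $\F^m$. It satisfies
\begin{equation}\label{eq:row}
\dim_\B\pi(X_0)\le b_i\qquad\text{and}\qquad\rho(X_0\cap\ker\pi)=j_i.
\end{equation}

For fixed $X_0$, $b_i$ and $j_i$, we bound the number of forms satisfying~\eqref{eq:row} by double counting. For such a form, $X_0\cap\ker\pi$ has at least $|X_0|p^{-b_i}$ elements. The $\F$-span of fewer than $j_i$ of these elements meets $X_0\cap\ker\pi$ in a proper $\B$-subspace, which contains at most half of its elements. So $\pi$ vanishes on at least $(|X_0|p^{-b_i}/2)^{j_i}$ ordered $j_i$-tuples from $X_0$ that are independent over $\F$. On the other hand, there are at most $|X_0|^{j_i}$ such tuples, and exactly $Q^{m-j_i}$ forms vanish on each. The number of forms is therefore at most
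\[ 2^{j_i}p^{b_ij_i}Q^{m-j_i}\le2^mQ^{m-w_ij_i}. \]

By~\eqref{eq:witness}, there are at most $2^{mn}Q^{(R-\eta)mn}$ possible matrices $M$ for each choice of $X_0$, $(b_i)$ and $(j_i)$. There are at most $Q^{mv}((t+1)(m+1))^n$ such choices. Each $M$ has independent columns, so $G^TM=0$ has probability $Q^{-km}$. The probability that a violating $U$ exists is thus at most
\[ \sum_{m\ge1}\Big(4(t+1)\,Q^{v/n+R-\eta-k/n}\Big)^{mn}\le\sum_{m\ge1}Q^{-\eta mn/2}=Q^{-\Omega(n)}.\qedhere \]
\end{proof}

\section{Codewords in boxes}\label{sec:box}

In this section we prove Theorem~\ref{thm:box}. We begin with an inequality for linear patterns. It relies on two theorems of Edmonds.

\begin{fact}[\cite{Edm65a,Edm65b}]\label{fact:edmonds}
Consider a family of vectors indexed by a finite set $S$, and let $r(T)$ be the dimension of the span of the vectors indexed by $T\subseteq S$.
\begin{enumerate}
\item If $|S\setminus T|\ge2(r(S)-r(T))$ for all $T\subseteq S$, then $S$ contains two disjoint bases.
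\item If $|T|\le2r(T)$ for all $T\subseteq S$, then $S$ is a union of two independent sets.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:pattern}
Let $h:\F\to\mathbb{R}$ satisfy $\max|h|\le M$, $\E h^2\le M$ and $\max|\hat h|\le\theta$, where $0<\theta\le1$. Suppose that $x_1,\ldots,x_m\in\F^k$ span a space of dimension $m-c$. Then
\[ \Big|\E_{g\in\F^k}\prod_{j=1}^mh(g\cdot x_j)\Big|\le M^c\,\theta^{\max\{m-2c,\,0\}}. \]
\end{lemma}

\begin{proof}
Let $r$ be the rank function of the $x_j$. Choose $S\subseteq[m]$ to maximize $|S|-2r(S)$, and let $V=\spn_\F\{x_j:j\in S\}$ and $S'=[m]\setminus S$.

Comparing $S$ with its subsets, Fact~\ref{fact:edmonds}(1) shows that $S$ contains two disjoint bases of $V$. For each basis, the values $g\cdot x_j$ are independent and uniform. We apply Cauchy--Schwarz to the two bases and bound the other factors by $M$, to get
\begin{equation}\label{eq:dense}
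\E_g\prod_{j\in S}|h(g\cdot x_j)|\le M^{|S|-2r(S)}(\E h^2)^{r(S)}\le M^{|S|-r(S)}.
\end{equation}

Comparing $S$ with its supersets, Fact~\ref{fact:edmonds}(2) shows that $S'$ is a union of two sets that are independent modulo $V$. Extend each of them, within $S'$, to a basis of $\spn_\F\{x_1,\ldots,x_m\}/V$. Let $J_1,J_2\subseteq S'$ be the complements of these two bases. They are disjoint, and both have size $c'=c-(|S|-r(S))$. The space
\[ Z=\Big\{u\in\F^{S'}:\sum_{j\in S'}u_jx_j\in V\Big\} \]
projects bijectively onto each of $\F^{J_1}$ and $\F^{J_2}$.

Now condition on the restriction of $y\mapsto g\cdot y$ to $V$, and expand $h$ in its Fourier series at each $j\in S'$. Only frequencies $u\in Z$ survive the conditional expectation. So the conditional expectation of $\prod_{j\in S'}h(g\cdot x_j)$ has absolute value at most
\begin{equation}\label{eq:sparse}
\sum_{u\in Z}\prod_{j\in S'}|\hat h(u_j)|\le\theta^{|S'|-2c'}\sum_{u\in Z}\prod_{j\in J_1}|\hat h(u_j)|\prod_{j\in J_2}|\hat h(u_j)|\le\theta^{|S'|-2c'}M^{c'},
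\end{equation}
by Cauchy--Schwarz and Parseval.

The factors indexed by $S$ are constant under this conditioning, so we may multiply~\eqref{eq:dense} and~\eqref{eq:sparse}. The exponent of $M$ is then $c$. The exponent of $\theta$ is nonnegative, and it equals $m-2c+(|S|-2r(S))\ge m-2c$.
\end{proof}

\paragraph{Set-up.} Fix $\beta$ and $\eps$ as in Theorem~\ref{thm:box}, and let $\sigma=\lambda(\beta)+\eps/2$. Then $\beta<\beta_\sigma$. By continuity, we may fix constants $\kappa,\eta>0$ such that
\begin{equation}\label{eq:kappa}
6\kappa\le R-\beta,\qquad\beta':=\frac{\beta}{1-\kappa}+2\kappa\sigma<\beta_\sigma,\qquad\varphi_\sigma(\beta')>1-R+2\eta.
\end{equation}
Call a box \emph{large} if $\delta(\cA)\ge Q^{-\beta n}$. For a large box, write $|A_i|=Q^{1-\alpha_i}$, so that $\sum_i\alpha_i\le\beta n$, and let $f_i=Q^{\alpha_i}\mathbf{1}_{A_i}$. Then $|\hat f_i|\le1$ and $\E f_i^2=Q^{\alpha_i}$, and
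\[ \Pr_x[Gx\in\cA]=\delta(\cA)\cdot\Lambda(f_1,\ldots,f_n). \]
Let $\Gamma_i=\{y\in\F:|\hat f_i(y)|>Q^{-\kappa}\}$. Let $\Omega$ be the set of $u\in\F^n$ such that $u_i\notin\Gamma_i$ for at most $\kappa n$ indices $i$.

\begin{lemma}[Small coefficients cancel]\label{lem:small}
With high probability, every large box satisfies
\[ \Big|\sum_{u\in D\setminus\Omega}\prod_i\hat f_i(u_i)\Big|\le1. \]
\end{lemma}

\begin{proof}
Write $f_i=f_i^++f_i^-$, where $f_i^+$ is the part of the Fourier series supported on $\Gamma_i$. Both parts are real, since $\Gamma_i=-\Gamma_i$. We have $\max|f_i^+|\le Q^\kappa\sum_y|\hat f_i(y)|^2=Q^{\alpha_i+\kappa}$. So both parts satisfy the hypotheses of Lemma~\ref{lem:pattern} with $M_i=2Q^{\alpha_i+\kappa}$. We may take $\theta=1$ for $f_i^+$, and $\theta=Q^{-\kappa}$ for $f_i^-$.

For $S\subseteq[n]$, let $\Lambda_S=\Lambda(h_1,\ldots,h_n)$, where $h_i=f_i^-$ for $i\in S$ and $h_i=f_i^+$ otherwise. By~\eqref{eq:poisson}, the sum in the statement equals $\sum_{|S|>\kappa n}\Lambda_S$. It suffices to show that each of these terms has absolute value at most $4^{-n}$.

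Fix the box and $S$, and let $m\in[\kappa n,2\kappa n]$ be an even integer. The rows of $G$ are independent, so
\[ \E_G\,\Lambda_S^m=\E_{x_1,\ldots,x_m\in\F^k}\prod_{i=1}^n\E_g\prod_{j=1}^mh_i(g\cdot x_j). \]
The $x_j$ span a space of dimension $m-c$ only if $c$ of them lie in the span of their predecessors. This has probability at most $\binom mcQ^{-(k-m)c}$. By~\eqref{eq:kappa},
\[ Q^{-(k-m)}\prod_iM_i\le2^nQ^{-k+(\beta+3\kappa)n}\le Q^{-\kappa n}. \]
Lemma~\ref{lem:pattern} now gives
\[ \E_G\,\Lambda_S^m\le\sum_{c=0}^m\binom mcQ^{-\kappa nc}\,Q^{-\kappa^2n\max\{m-2c,0\}}\le2^mQ^{-\kappa^2nm}, \]
where we used $|S|>\kappa n$ and $\kappa\ge2\kappa^2$. By Markov's inequality,
\[ \Pr\big[|\Lambda_S|>4^{-n}\big]\le\big(2\cdot4^nQ^{-\kappa^2n}\big)^m\le Q^{-\kappa^3n^2/2}. \]
There are at most $2^{Qn+n}\le2^{Kn^2+n}$ choices for the box and $S$. Since $Q\to\infty$, a union bound finishes the proof.
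\end{proof}

\begin{lemma}[Few words remain]\label{lem:few}
With high probability, $|D\cap\Omega|\le2^{O(Q^{1-\kappa}\log Q)}=2^{o(n)}$ for every large box.
\end{lemma}

\begin{proof}
By Parseval, $|\Gamma_i|\le Q^{\alpha_i+2\kappa}$. Let $\Gamma_i'=\Gamma_i$ if $|\Gamma_i|\le Q^{1-\kappa}$, and let $\Gamma_i'=\F$ otherwise. In both cases $|\Gamma_i'|\le Q^{\alpha_i+3\kappa}$. Define $\Omega'\supseteq\Omega$ from the sets $\Gamma_i'$ in the same way that $\Omega$ is defined from the $\Gamma_i$. By~\eqref{eq:kappa},
\[ |\Omega'|\le2^nQ^{\kappa n}\prod_i|\Gamma_i'|\le2^nQ^{(\beta+4\kappa)n}\le Q^{k-\kappa n}. \]
So for a fixed $\Omega'$, the probability that $D$ contains $d$ elements of $\Omega'$ that are independent over $\F$ is at most $Q^{-\kappa nd}$.

Each $\Gamma_i'$ is one of at most $Q^{2Q^{1-\kappa}}$ sets, so there are at most $Q^{2nQ^{1-\kappa}}$ possibilities for $\Omega'$. Take $d=\lceil3Q^{1-\kappa}/\kappa\rceil$. By a union bound, with high probability $\rho(D\cap\Omega)<d$ for every large box. Then $|D\cap\Omega|\le Q^d$, which is $2^{o(n)}$ because $Q\le Kn$.
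\end{proof}

The next lemma is a form of Chang's inequality, with the entropy proof of~\cite{IMR14}.

\begin{lemma}[Coefficients near one]\label{lem:chang}
There is a constant $\tau=\tau(p,\kappa)\in(0,1)$ such that
$W_i=\spn_\B\{y:|\hat f_i(y)|\ge1-\tau\}$
has dimension at most $\alpha_it/(1-\kappa)$.
\end{lemma}

\begin{proof}
A $\B$-valued random variable $\zeta$ has $|\E e^{2\pi i\zeta/p}|=1$ only if it is constant. By compactness, there is a $\tau$ such that $|\E e^{2\pi i\zeta/p}|\ge1-\tau$ implies $H(\zeta)\le\kappa\log p$.

Choose a basis $y_1,\ldots,y_d$ of $W_i$ with $|\hat f_i(y_j)|\ge1-\tau$, and extend it to a basis $y_1,\ldots,y_t$ of $\F$ over $\B$. Let $X$ be uniform on $A_i$, so that $\hat f_i(y)=\E\chi(-yX)$. The values $\tr(y_jX)$ determine $X$. Therefore
\[ (1-\alpha_i)\,t\log p=H(X)\le\sum_{j=1}^tH(\tr(y_jX))\le(\kappa d+t-d)\log p, \]
which rearranges to the claim.
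\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $v=\lceil\sigma t\rceil$. Assume that the conclusions of Proposition~\ref{prop:linear}, Lemma~\ref{lem:small} and Lemma~\ref{lem:few} hold, and consider a large box.

Let $Z$ be the set of $u\in D$ such that $u_i\notin W_i$ for at most $\kappa n$ indices $i$. Every $u\in D\setminus Z$ has $\prod_i|\hat f_i(u_i)|\le(1-\tau)^{\kappa n}$. Hence
\begin{equation}\label{eq:Z}
\Lambda(f_1,\ldots,f_n)\le1+2^{o(n)}(1-\tau)^{\kappa n}+|Z|\le2+|Z|.
\end{equation}

We claim that $|Z|<p^v$. If not, $Z$ contains $v$ words that are independent over $\B$. Let $U$ be their $\B$-span, and define $b_i$ as in Proposition~\ref{prop:linear}. Let $e_i$ be the number of these $v$ words whose $i$th coordinate lies outside $W_i$. Then $b_i\le\dim_\B W_i+e_i$ and $\sum_ie_i\le\kappa nv$. By Lemma~\ref{lem:chang},
\[ \frac1n\sum_i\frac{b_i}{t}\le\frac{\beta}{1-\kappa}+\frac{\kappa v}{t}\le\beta'. \]
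Each $b_i/t$ lies in $[0,\min\{1,v/t\}]$, as does $\beta'$, and $\varphi_{v/t}$ is convex and decreasing there. By Jensen's inequality and~\eqref{eq:kappa},
\[ \frac1n\sum_i\varphi_{v/t}(b_i/t)\ge\varphi_{v/t}(\beta')\ge\varphi_\sigma(\beta')>1-R+2\eta. \]
This contradicts~\eqref{eq:linear}, and the claim follows.

By~\eqref{eq:Z}, we have $\Lambda(f_1,\ldots,f_n)\le2+pQ^\sigma\le\frac12Q^{\lambda(\beta)+\eps}$. This proves the theorem for large boxes, with a factor of two to spare. Any other nonempty box can be enlarged, by adding one element to one $A_i$ at a time, to a box with density in $[Q^{-\beta n},2Q^{-\beta n}]$. Applying the bound to the enlarged box completes the proof.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item 1.} The map $x\mapsto Px$ is a $\B$-linear map to $\B^{st}$. Apply Proposition~\ref{prop:exist} with $\sigma=s$ and with a bandwidth parameter in $(\beta_s,\min\{1,\beta_s+\eps/2\})$. Writing the messages in binary costs at most one extra bit per node, which is $o(n\log Q)$ in total.

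\medskip\noindent\emph{Item 2.} The law of $G$ is invariant under a change of basis of $\F^k$. So we may assume that $x=(x_0,z)$ with $z=Px\in\F^s$. Write $Gx=G_0x_0+G_1z$. The matrix $G_0\in\F^{n\times(k-s)}$ is uniform and $k-s=(R+o(1))n$, so Theorem~\ref{thm:box} applies to $G_0$. A translate of a box is a box of the same density. Hence with high probability, for every $z$ and every box $\cA$,
\begin{equation}\label{eq:coset}
\Pr_x[Gx\in\cA\mid Px=z]\le Q^{\lambda(\beta)+\eps/2}\big(\delta(\cA)+Q^{-\beta n}\big).
\end{equation}

Consider a protocol with bandwidth at most $\beta n\log Q$, and fix its random string to maximize the success probability. The protocol can be run on any input in $\F^n$, not only on codewords. The inputs that produce a given final board form a box. These boxes partition $\F^n$, and there are at most $Q^{\beta n}$ of them. On each box $\cA$ the protocol outputs a fixed value $z_\cA$. By~\eqref{eq:coset}, the success probability is
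\[ \sum_\cA Q^{-s}\Pr[Gx\in\cA\mid Px=z_\cA]\le Q^{\lambda(\beta)+\eps/2-s}\sum_\cA\big(\delta(\cA)+Q^{-\beta n}\big)\le2Q^{\lambda(\beta)+\eps/2-s}. \]
This is at most $Q^{\lambda(\beta)-s+\eps}$.

\medskip\noindent\emph{Item 3.} We may assume that $\eps<\lambda(\beta)$. Let $\sigma=\lambda(\beta)-\eps$, so that $\sigma<s$ and $\beta_\sigma<\beta$. Apply Proposition~\ref{prop:exist} with a bandwidth parameter in $(\beta_\sigma,\min\{\beta,\sigma\})$. It lets us compute $\lceil\sigma t\rceil$ of the $st$ coordinates of $Px$ over $\B$ using at most $\beta n\log Q$ bits. Guessing the other coordinates at random succeeds with probability at least $Q^{\sigma-s}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:repair}]
For item 1, the row $g_i$ is nonzero with high probability and is independent of the other rows. Apply Theorem~\ref{thm:main} to the other rows, with $P=g_i$.

For item 2, apply Theorem~\ref{thm:main} to the surviving rows. They form a random code of length $(1-\gamma+o(1))n$ and rate $R/(1-\gamma)+o(1)$.

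The failure probabilities are $Q^{-\Omega(n)}$ and $Q\to\infty$. So in both cases we can take a union bound over the at most $2^n$ sets of failed nodes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oblivious}]
Assume that $\eps<R$, and put $\beta=R-\eps/2$. The derivation of~\eqref{eq:coset} is valid for every $\beta<R$. So with high probability~\eqref{eq:coset} holds for this $\beta$, with $\lambda(\beta)+1$ as the exponent.

Suppose that a scheme has bandwidth less than $(R-\eps)n\log Q$. Let $\nu$ be the law of its vector of messages when the nodes hold independent uniform symbols. This is a product measure. For $z\in\F$, let $E_z$ be the set of message vectors produced by data with $Px=z$. The preimage of each message vector is a box. Summing~\eqref{eq:coset} over $E_z$ gives
\[ 1\le Q^{\lambda(\beta)+1}\big(\nu(E_z)+Q^{-\eps n/2}\big), \]
so $\nu(E_z)\ge Q^{-\lambda(\beta)-2}$.

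Let $d$ be the Hamming distance between $E_0$ and $E_1$. The distance to $E_0$ is a $1$-Lipschitz function; let $\bar d$ be its mean under $\nu$. McDiarmid's inequality~\cite{McD89} gives $\nu(E_0)\le e^{-2\bar d^2/n}$ and $\nu(E_1)\le e^{-2\max\{d-\bar d,0\}^2/n}$. Hence $\nu(E_0)\nu(E_1)\le e^{-d^2/n}$, and so $d\le C\sqrt{n\log Q}$ for a constant $C$.

There are thus two data vectors, with $Px=0$ and $Px=1$, whose messages differ at only $d$ nodes. Erasing those messages leaves $Px$ undetermined.
\end{proof}

\section{Conclusion}\label{sec:conc}

For fields of constant characteristic and size $O(n)$, we have determined the bandwidth needed to compute linear functions on almost every linear code. Some savings are always available, but never more than a factor of two. The logarithmic savings of~\cite{SW21} therefore depend on special structure in Reed-Solomon codes. Several questions remain.
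\begin{enumerate}
\item For how large a field does the threshold $1-\sqrt{1-R}$ persist? Interference alignment~\cite{CJMRS13} suggests that it breaks down for enormous fields.
\item Do Reed-Solomon codes with $n$ random evaluation points in a field of size $n^{C}$, for a large constant $C$, behave like random linear codes or like full-length Reed-Solomon codes?
\item Can the schemes of Proposition~\ref{prop:exist} be found in polynomial time, given the code and the function?
\end{enumerate}

\begin{thebibliography}{DLMNRR26}
\small
\bibitem[BCT14]{BCT14} G.~Bresler, D.~Cartwright, and D.~Tse. Feasibility of interference alignment for the MIMO interference channel. \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem[BDIR18]{BDIR18} F.~Benhamouda, A.~Degwekar, Y.~Ishai, and T.~Rabin. On the local leakage resilience of linear secret sharing schemes. \emph{CRYPTO}, 2018.
\bibitem[BW25]{BW25} K.~Blackwell and M.~Wootters. Limitations to computing quadratic functions on Reed-Solomon encoded data. arXiv:2505.08000.
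\bibitem[CJMRS13]{CJMRS13} V.~Cadambe, S.~Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh. Asymptotic interference alignment for optimal repair of MDS codes in distributed storage. \emph{IEEE Trans. Inf. Theory}, 2013.
\bibitem[Coh83]{Coh83} G.~Cohen. A nonconstructive upper bound on covering radius. \emph{IEEE Trans. Inf. Theory}, 1983.
\bibitem[DGWWR10]{DGWWR10} A.~Dimakis, P.~B.~Godfrey, Y.~Wu, M.~Wainwright, and K.~Ramchandran. Network coding for distributed storage systems. \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem[DLMNRR26]{DLMNRR26} D.~Doron, T.~Leonov, J.~Mosheiff, H.~Navas, N.~Resch, and J.~Ribeiro. Discrepancy for random linear codes. arXiv:2606.24471.
\bibitem[Edm65a]{Edm65a} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.
\bibitem[Edm65b]{Edm65b} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.
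\bibitem[GW17]{GW17} V.~Guruswami and M.~Wootters. Repairing Reed-Solomon codes. \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem[HN75]{HN75} G.~Harder and M.~S.~Narasimhan. On the cohomology groups of moduli spaces of vector bundles on curves. \emph{Math. Ann.}, 1975.
\bibitem[IMR14]{IMR14} R.~Impagliazzo, C.~Moore, and A.~Russell. An entropic proof of Chang's inequality. \emph{SIAM J. Discrete Math.}, 2014.
\bibitem[KKKLW24]{KKKLW} H.~M.~Kiah, W.~Kim, S.~Kruglik, S.~Ling, and H.~Wang. Explicit low-bandwidth evaluation schemes for weighted sums of Reed-Solomon-coded symbols. \emph{IEEE Trans. Inf. Theory}, 2024.
\bibitem[Mas93]{Mas93} J.~Massey. Minimal codewords and secret sharing. \emph{6th Joint Swedish-Russian Workshop on Information Theory}, 1993.
\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem[MPSW21]{MPSW21} H.~Maji, A.~Paskin-Cherniavsky, T.~Suad, and M.~Wang. Constructing locally leakage-resilient linear secret-sharing schemes. \emph{CRYPTO}, 2021.
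\bibitem[MRRSW20]{MRRSW20} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas, and M.~Wootters. LDPC codes achieve list decoding capacity. \emph{FOCS}, 2020.
\bibitem[Ngu26]{Ngu26} H.~H.~Nguyen. Local leakage resilience of Shamir secret sharing: below half threshold rate. arXiv:2610.17711.
\bibitem[SPDC14]{SPDC14} K.~Shanmugam, D.~Papailiopoulos, A.~Dimakis, and G.~Caire. A repair framework for scalar MDS codes. \emph{IEEE J. Sel. Areas Commun.}, 2014.
\bibitem[SuW26]{SuW26} Y.~Sun and M.~Wootters. Improved local leakage resilience of Shamir secret sharing and worst-case optimal polynomial intersection. arXiv:2610.12357.
\bibitem[SW21]{SW21} N.~Shutty and M.~Wootters. Low-bandwidth recovery of linear functions of Reed-Solomon-encoded data. arXiv preprint, July 2021.
\bibitem[TYB19]{TYB19} I.~Tamo, M.~Ye, and A.~Barg. The repair problem for Reed-Solomon codes: optimal repair of single and multiple erasures with almost optimal node size. \emph{IEEE Trans. Inf. Theory}, 2019.
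\bibitem[ZWK26]{ZWK26} C.~Zhang, X.~Wang, and X.~Kong. An explicit below half threshold bound for the local leakage resilience of Shamir's secret sharing scheme. arXiv:2611.12325.
\end{thebibliography}

\end{document}
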